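\documentclass[10pt]{amsart}

\title{The crepant resolution correspondence for Vafa-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\vir}{\mathrm{vir}}
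\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tors}{tors}

\newtheorem{result}{Theorem}
\renewcommand*{\theresult}{\Alph{result}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We prove that the refined $\mathrm{SU}(r)$ Vafa-Witten invariants of a projective orbifold surface with ADE points are equal to those of its minimal resolution. This holds for every such surface and every rank, provided that the degree is prime to the rank. The equality holds separately for the instanton branch and for each type of monopole branch, with arbitrary $K$-theoretic insertions. We deduce a theta decomposition of the orbifold partition function, and a universal formula for its vertical part.
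\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Vafa-Witten invariants}
The Vafa-Witten invariants \cite{VW} of a smooth complex projective surface were constructed by Tanaka and Thomas \cite{TT}. They count stable Higgs pairs
\[(E,\phi)\,,\qquad \phi\colon E\rightarrow E\otimes\omega\,,\]
where $E$ is torsion free with fixed determinant, $\omega$ is the canonical bundle, and $\mathrm{tr}\,\phi=0$. The moduli space $\N$ has a symmetric perfect obstruction theory, with virtual tangent complex
\begin{equation}\label{EqTan}
\Cone\Big(R\Hom(E,E)_0\xrightarrow{[\ ,\phi]}R\Hom(E,E\otimes\omega)_0\Big)\,.
\end{equation}
The group $\CC^*$ scales $\phi$, with projective fixed locus. The refined invariant of Thomas \cite{T} is
\begin{equation}\label{EqVW}
\VW=\chi_t\left(\N^{\CC^*},\,\frac{\O^\vir\otimes K_\vir^{1/2}}{\Lambda^\bullet(N^\vir)^\vee}\right)\in\QQ(t^{1/2})\,,
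\end{equation}
and its value at $t=1$ is the invariant of \cite{TT}. Jiang and Kundu \cite{JK} extended the construction of $\N$ and of its obstruction theory to orbifold surfaces. We define the refined invariant of an orbifold by the same formula \eqref{EqVW}.

A $\CC^*$-fixed Higgs pair is a \emph{chain}
\[E=E_0\oplus\ldots\oplus E_k\,,\qquad \phi_i\colon E_i\rightarrow E_{i+1}\otimes\omega\,.\]
Its \emph{type} is the tuple $(\rk E_0,\ldots,\rk E_k)$, and \eqref{EqVW} is a sum of contributions of the various types. Chains of type $(r)$ are stable sheaves, and form the instanton branch. The other types form the monopole branch. The contribution of the type $1^r=(1,\ldots,1)$ is called \emph{vertical}.

\subsection{The McKay correspondence}
Let $X$ be a normal complex projective surface with at least one singular point, and assume that all its singularities are of type ADE. It has two crepant smooth models: the canonical orbifold $\X\rightarrow X$, and the minimal resolution
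\[\pi\colon Y\rightarrow X\,.\]
Both are isomorphic to $X$ over the smooth locus $U$, and both canonical bundles are pulled back from $\omega_X$. The exceptional curves of $\pi$ span a negative definite root lattice $Q$. A sheaf $E$ on $Y$ is \emph{$\pi$-generated} if $\pi^*\pi_*E\rightarrow E$ is surjective.

Let $\Phi\colon D^b(\X)\rightarrow D^b(Y)$ be the integral functor whose kernel is the structure sheaf of $(\X\times_XY)_{\mathrm{red}}$. The following form of the McKay correspondence is \'etale local on $X$. The equivalence is due to \cite{KV,BKR}, and the description of the heart to \cite{VdB}.

\begin{theorem}\label{TheMcKay}
The functor $\Phi$ is an equivalence. It is the identity over $U$, commutes with tensor product by line bundles on $X$, and maps $\O_\X$ to $\O_Y$. It identifies $\Coh(\X)$ with the category of complexes $P$ with cohomology in degrees $-1$ and $0$, such that $\pi_*\mathcal H^{-1}(P)=0$ and $\mathcal H^0(P)$ is $\pi$-generated.
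\end{theorem}

The crepant resolution problem asks how the enumerative invariants of $\X$ and $Y$ are related. Theorem~\ref{TheMcKay} does not answer it for Vafa-Witten theory, since $\Phi$ does not preserve torsion free sheaves. It sends the moduli space of $\X$ to a space of sheaves on $Y$ which may have torsion along the exceptional curves.

\subsection{Results}
Fix an ample line bundle $H$ on $X$ and put $h=\pi^*H$. Degrees and slopes on $X$, $\X$ and $Y$ are taken with respect to $H$ and its pull-backs. Throughout the paper, we consider a rank $r\geq1$ and a line bundle $L$ on $Y$ with
\begin{equation}\label{EqCoprime}
\gcd(r,L\cdot h)=1\,.
\end{equation}

\begin{notation}
Let $L_\X$ be the line bundle on $\X$ that extends $L|_U$. For $n\in\ZZ$, let $\N_\X(r,L,n)$ be the moduli space of slope stable, torsion free and trace free Higgs pairs on $\X$ with
\[\det E\cong L_\X\,,\qquad \ch\Phi(E)=\big(r,\,c_1(L),\,\tfrac12L^2-n\big)\in H^*(Y,\QQ)\,.\]
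The second condition fixes the orbifold Chern character of $E$. All orbifold Chern characters with determinant $L_\X$ are obtained by varying $n$, and by replacing $L$ by $L(D)$ with $D\in Q$.

Let $\N_Y(r,L,n)$ be the corresponding moduli space on $Y$, with determinant $L$ and $c_2=n$. It is the moduli space of \cite{TT} for a polarization close to $h$ (Lemma~\ref{LemPol}). We denote the two invariants \eqref{EqVW} by $\VW_\X(r,L,n)$ and $\VW_Y(r,L,n)$.
\end{notation}

\begin{result}\label{TheoremA}
For all $r$ and $L$ satisfying \eqref{EqCoprime}, and all $n\in\ZZ$, we have
\[\VW_\X(r,L,n)=\VW_Y(r,L,n)\,.\]
The same equality holds for the contribution of each type.
\end{result}

There is no hypothesis on $p_g(X)$, on $H^1(\O_X)$, or on the existence of a smoothing of $X$.

Theorem~\ref{TheoremA} follows from a statement about virtual structure sheaves. A \emph{datum} is a tuple $v=(L;v_0,\ldots,v_k)$, where the $v_i\in H^*(Y,\QQ)$ are Chern characters of positive rank, whose sum has rank $r$ and first Chern class $c_1(L)$. Let $\fC(v)$ be the derived stack of all chains of coherent sheaves on $Y$ with $\ch E_i=v_i$, together with an isomorphism $\det E\cong L$. In Section~\ref{SecMod} we realize the parts of the two fixed loci with datum $v$, up to $\mu_r$-gerbes, as open substacks
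\[\M_\X(v)\subset\fC(v)\supset\M_Y(v)\,.\]

\begin{result}\label{TheoremB}
For every datum $v$ satisfying \eqref{EqCoprime} and every perfect complex $\alpha$ on $\fC(v)$, we have
\[\chi\big(\M_\X(v),\O^\vir\otimes\alpha\big)=\chi\big(\M_Y(v),\O^\vir\otimes\alpha\big)\,.\]
\end{result}

\begin{corollary}\label{CorChern}
The moduli spaces of stable sheaves on $\X$ and on $Y$ with invariants $(r,L,n)$ have the same virtual Chern numbers. In particular, they have the same virtual Euler characteristic, $\chi_y$-genus and elliptic genus.
\end{corollary}

\subsection{Generating series}
Write
\[\Z_{Y,r,L}(q)=\sum_{n\in\ZZ}\VW_Y(r,L,n)\,q^{n-\frac{r-1}{2r}L^2}\,.\]
The partition function of the orbifold has extra variables $x^D$, for $D\in Q$, which record the twisted sectors. It depends on them through theta functions of level $r$.

\begin{corollary}\label{CorTheta}
We have
\begin{multline*}
\sum_{D\in Q}\sum_{n\in\ZZ}\VW_\X(r,L(D),n)\,q^{n-\frac12(L+D)^2}x^D\\
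=\sum_{D\in Q/rQ}\Z_{Y,r,L(D)}(q)\sum_{D'\in D+rQ}q^{-\frac1{2r}(L+D')^2}x^{D'}\,.
\end{multline*}
\end{corollary}

For smooth surfaces, Laarakker \cite{La} expressed the vertical contribution in terms of universal series $\mathsf A$, $\mathsf B$ and $\mathsf C_{ij}$. We recall his result as Theorem~\ref{TheLa}. The same series compute the vertical contribution $\VW^{1^r}_\X$ of an orbifold.

\begin{result}\label{TheoremC}
Assume \eqref{EqCoprime}, $H^1(\O_X)=0$ and $p_g(X)>0$. Then
\begin{multline*}
\frac1{\#H^2(Y,\ZZ)[r]}\sum_{n\in\ZZ}\VW^{1^r}_\X(r,L,n)\,q^{n-\frac{r-1}{2r}L^2}\\
=\mathsf A^{\chi(\O_X)}\,\mathsf B^{K_X^2}\sum_\beta\SW(\beta^1)\cdots\SW(\beta^{r-1})\prod_{i\leq j}\mathsf C_{ij}^{\beta^i\beta^j}\,.
\end{multline*}
Here $\SW$ is the Seiberg-Witten invariant of $Y$, and $\beta$ runs over the tuples in $H^2(Y,\ZZ)^{r-1}$ with $\sum_i i\beta^i\equiv c_1(L)$ modulo $r$.
\end{result}

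If $\omega_X$ is ample, then $Y$ is minimal of general type, and its only basic classes are $0$ and $K_Y$. In this case the vertical contribution of $\X$ vanishes unless $r$ divides $L\cdot C$ for every exceptional curve $C$.

\begin{remark}
We do not treat strictly semistable Higgs pairs, or quotient singularities that are not Gorenstein. Corollary~\ref{CorTheta} reduces the computation of the orbifold series to the smooth case, but it does not by itself prove their modularity.
\end{remark}

\subsection{Earlier work and method}
Jiang and Kundu \cite{JK} made computations for quintic surfaces with ADE singularities. In the local case, Nakajima \cite{Na} realized framed sheaves on $[\CC^2/\Gamma]$ and on its resolution as quiver varieties in different chambers. Moduli spaces of perverse coherent sheaves on resolutions of projective surfaces were studied by Yoshioka \cite{Yo}. We are not aware of an earlier general comparison of the virtual invariants. For curve counting on Calabi-Yau threefolds, the crepant resolution conjecture was proved in \cite{BCR}. The idea of placing both moduli problems on the resolution, and comparing them by a change of torsion pair, comes from that subject \cite{BS,Ca}.

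We connect $\M_\X(v)$ to $\M_Y(v)$ by finitely many walls. At each wall the destabilizing object is rigid, and has a trivial obstruction coming from Serre duality. Such an obstruction is a familiar cause of vanishing \cite{KL}. We turn it into an equality of Euler characteristics with Halpern-Leistner's virtual version \cite{HL1,HL2} of the non-abelian localization theorem of Teleman and Woodward \cite{TW}.

The main difficulty lies in the monopole branch. Once torsion is allowed, chains can have higher obstructions, and the localization theorem does not apply. We split each wall into $\binom{k+2}{2}$ smaller ones, indexed by the intervals in $\{0,\ldots,k\}$, and cross these in an order for which all higher obstructions vanish (Proposition~\ref{PropQS}).

\section{Sheaves on the exceptional locus}\label{SecExc}
We call a coherent sheaf on $Y$ \emph{contracted} if it is supported on the exceptional locus and has no non-zero subsheaf of dimension $0$. Its support cycle $c_1$ is an effective element of $Q$. We fix a trivialization of $\omega_Y=\pi^*\omega_X$ near the exceptional locus, so $F\otimes\omega_Y=F$ for contracted $F$.

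Choose linear forms $a,b\colon Q\rightarrow\RR$ with $a(C)>0$ and $b(C)<0$ for each exceptional curve $C$, and with $b(D)>-1$ for each positive root $D$. We take them very general, so that
\[(D,\chi)\mapsto\frac{\chi+b(D)}{a(D)}\]
is injective on pairs of a positive root and an integer. This is possible because distinct positive roots are not proportional. For a non-zero contracted sheaf, put
\[\nu(F)=\frac{\chi(F)+b(c_1(F))}{a(c_1(F))}\,.\]
This is a slope function, with Harder-Narasimhan and Jordan-H\"older filtrations. Stability of contracted sheaves will always refer to $\nu$. Finally, let
\[\F=\{F\in\Coh(Y)\mid\pi_*F=0\}\,.\]

\begin{lemma}\label{LemStable}
\leavevmode
\begin{enumerate}
\item If $S$ is a stable contracted sheaf, then $c_1(S)$ is a positive root, and
\[\Hom(S,S)=\CC\,,\qquad\Ext^1(S,S)=0\,,\qquad\Ext^2(S,S)=\CC\,.\]
\item A bounded interval contains only finitely many slopes of stable contracted sheaves. Every semistable contracted sheaf of slope $\nu(S)$ is a direct sum of copies of $S$.
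\item The category $\F$ consists of the contracted sheaves whose Harder-Narasimhan slopes are all negative.
\end{enumerate}
\end{lemma}
\begin{proof}
By Serre duality and Riemann-Roch, we have
\[2-\dim\Ext^1(S,S)=\chi(S,S)=-c_1(S)^2\geq2\,.\]
This proves (1), and the first claim of (2) follows since there are finitely many roots. If $S'$ is stable of the same slope as $S$, then $c_1(S')=c_1(S)$, so $\chi(S,S')=2$. Hence $\Hom(S,S')$ or $\Hom(S',S)$ is non-zero, and $S'\cong S$. The rest of (2) follows from $\Ext^1(S,S)=0$.

A sheaf in $\F$ is contracted, and its subsheaves have $\chi\leq0$. So its slopes are negative. Conversely, suppose that a stable $S$ has a non-zero section. The image of the section is $\O_D$ for a divisor $0<D\leq c_1(S)$. We have $\chi(\O_D)=-D^2/2\geq1$ and $b(D)>-1$, so $\nu(S)\geq\nu(\O_D)>0$. Hence the stable sheaves of negative slope lie in $\F$, and so do their iterated extensions.
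\end{proof}

For $E\in\Coh(Y)$, let $E^+$ be the image of $\pi^*\pi_*E\rightarrow E$. Since $R^1\pi_*\O_Y=0$ and $R^2\pi_*=0$, the functor $R^1\pi_*$ vanishes on $\pi$-generated sheaves. It follows that
\begin{equation}\label{EqPlus}
\pi_*E^+=\pi_*E\,,\qquad R^1\pi_*E^+=0\,,\qquad E/E^+\in\F\,.
\end{equation}
In particular, $E$ is $\pi$-generated if and only if $\Hom(E,\F)=0$.

\section{The moduli spaces}\label{SecMod}
Fix $k\geq0$. From now on, a chain $\E=(E_i,\phi_i)$ consists of arbitrary coherent sheaves $E_0,\ldots,E_k$ on $Y$ and maps $\phi_i\colon E_i\rightarrow E_{i+1}\otimes\omega_Y$. Chains form an abelian category. We write $(E,\phi)$ for the Higgs pair with $E=\bigoplus E_i$, and $\tors\E$ for the subchain of torsion subsheaves.

The derived stack $\fC(v)$ is the fibre over $L$ of the determinant map from the derived stack of chains to the derived Picard stack, cf.\ \cite{STV}. Its tangent complex is
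\begin{equation}\label{EqT0}
\TT_0=\Cone\Big(\Big(\bigoplus_iR\Hom(E_i,E_i)\Big)_0\xrightarrow{[\ ,\phi]}\bigoplus_iR\Hom(E_i,E_{i+1}\otimes\omega_Y)\Big)\,.
\end{equation}
The trace summand is killed by $[\ ,\phi]$. So Serre duality gives
\begin{equation}\label{EqH2}
H^2(\TT_0)^*=\big\{\psi=(\psi_i\colon E_{i+1}\rightarrow E_i)_i\ \big|\ \phi\psi=\psi\phi\big\}\,.
\end{equation}
An open substack of $\fC(v)$ is quasi-smooth if and only if this space vanishes at all of its points.

\begin{definition}
A chain in $\fC(v)$ is \emph{admissible} if
\begin{enumerate}
\item $\tors E\in\F$, or equivalently $\pi_*E$ is torsion free, and
\item $\mu(E')<\mu(E)$ for every $\phi$-invariant $E'\subset E$ with $0<\rk E'<r$.
\end{enumerate}
\end{definition}

Condition (2) depends only on the restriction of $\E$ to $U$.

\begin{proposition}\label{PropBounded}
The admissible chains form an open substack $\fA(v)\subset\fC(v)$ of finite type.
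\end{proposition}
\begin{proof}
\emph{Boundedness.} We use the following theorem of Maruyama, see \cite[Theorem 4.4]{Lan}. On a polarized projective surface, the torsion free sheaves with fixed rank and degree, with $\mu_{\max}$ bounded above, and with $\chi$ bounded below, form a bounded family.

Let $\E$ be admissible. The sheaf $\pi_*E$ carries a Higgs field, which preserves no proper step of its Harder-Narasimhan filtration. So consecutive slopes of this filtration differ by at most $K_X\cdot H$, and $\mu_{\max}(\pi_*E)$ is bounded above. Moreover, $\chi(\pi_*E)\geq\chi(E)$. Hence the sheaves $\pi_*E$ are bounded, and so are the sheaves $\pi^*\pi_*E$ and their torsion subsheaves.

The kernel $K$ of $\pi^*\pi_*E\rightarrow E^+$ is supported on the exceptional locus. We have $R^1\pi_*K=0$, because $\pi_*\pi^*\pi_*E\rightarrow\pi_*E^+$ is surjective and $\pi^*\pi_*E$ is $\pi$-generated. So $\chi(K)=h^0(K)$ and $c_1(K)$ take finitely many values. It follows that the sheaves $E^+$ are bounded, and that the sheaves $E/E^+\in\F$ have finitely many Hilbert polynomials. The latter are pure of dimension $1$ and their subsheaves have $\chi\leq0$, so they are bounded \cite[Theorem 3.3.7]{HuL}. Thus the sheaves $E$ are bounded, and hence so are the chains.

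\emph{Openness.} Consider a flat family of chains over a base of finite type. By \eqref{EqCoprime}, a member satisfies (2) and has torsion of degree $0$ if and only if it has no Higgs quotient $E\rightarrow G$ with
\[\deg G<\mu(E)\rk G\,.\]
It suffices to test torsion free $G$. For these, the images of $\pi_*E\rightarrow\pi_*G$ are bounded by Grothendieck's lemma on $X$ \cite[Lemma 1.7.9]{HuL}. We recover $G$ as the quotient of $E$ by the saturation of the image of $\pi^*\ker(\pi_*E\rightarrow\pi_*G)$, so the sheaves $G$ are bounded. By properness of the Quot scheme, the existence of such a quotient is a closed condition.

The absence of zero-dimensional subsheaves is open as well. Where both conditions hold, $\tors E$ is contracted. By Lemma~\ref{LemStable}, it fails to lie in $\F$ precisely when it contains a stable $S$ with $\nu(S)>0$. Such an $S$ satisfies $0<\chi(S)\leq h^0(E)$, so only finitely many can occur in the family. Hence (1) amounts to finitely many open conditions $\Hom(S,E)=0$.
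\end{proof}

Define substacks of $\fA(v)$ by
\begin{align*}
\M_Y(v)&=\{\E\mid E\text{ is torsion free}\}\,,\\
\M_\X(v)&=\{\E\mid E\text{ is $\pi$-generated}\}\,.
\end{align*}
They are open, as we will see in Lemma~\ref{LemEnds}. The fixed locus in a moduli space of stable Higgs pairs is the moduli space of stable chains \cite{TT,JK}. So the classical truncation of $\M_Y(v)$ is a $\mu_r$-gerbe over the part of $\N_Y^{\CC^*}$ with datum $v$.

\begin{lemma}\label{LemOrb}
The functor $\Phi$ identifies the classical truncation of $\M_\X(v)$ with a $\mu_r$-gerbe over the part of $\N_\X^{\CC^*}$ with $\ch\Phi(E_i)=v_i$.
\end{lemma}
\begin{proof}
Let $P$ be in the heart $\Phi(\Coh\X)$. It corresponds to a torsion free sheaf if and only if $P|_U$ is torsion free, and $\Hom(P',P)=0$ for all $P'$ in the heart that are supported over $X\setminus U$.

Suppose that this holds. Taking $P'=\mathcal H^{-1}(P)[1]$ shows that $P$ is a $\pi$-generated sheaf. Taking $P'=(\tors P)^+$ then shows that $\tors P\in\F$. Conversely, for a $\pi$-generated sheaf $P$ with $\tors P\in\F$, we have
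\[\Hom(P',P)=\Hom(\mathcal H^0(P'),\tors P)=0\,.\]
The functor $\Phi$ commutes with tensor product by the canonical bundle, and slope stability is tested on $U$. Hence it matches stable chains on $\X$ with the points of $\M_\X(v)$. Being an integral equivalence, it matches flat families as well.

It remains to compare determinants over a base $T$. The line bundle $\det\Phi(E)\otimes L^{-1}$ has degree $0$ on the exceptional curves. Since $X$ has rational singularities, it descends to $X\times T$. On $U\times T$ it agrees with $\det E\otimes L_\X^{-1}$. The complement of $U$ has codimension $2$ in both $X$ and $\X$, which are normal. So trivializations of either line bundle are the same as trivializations over $U\times T$.
\end{proof}

\begin{lemma}\label{LemPol}
Let $A$ be ample on $Y$, and fix $(r,L,n)$. For sufficiently small rational $\epsilon>0$, the space $\N_Y(r,L,n)$ is the moduli space of Gieseker semistable Higgs pairs for $h_\epsilon=h+\epsilon A$, and all these pairs are slope stable for $h_\epsilon$. In particular, $\N_Y(r,L,n)^{\CC^*}$ is projective.
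\end{lemma}
\begin{proof}
Write $\Delta=2\rk\cdot\,c_2-(\rk-1)c_1^2$. A torsion free Higgs pair of rank at most $r$ that is slope semistable for $h_\epsilon$ satisfies
\[\mu_{\max}-\mu_{\min}\leq(r-1)\max(0,K_Y\cdot h_\epsilon)\,.\]
By the Bogomolov inequality and the Hodge index theorem, its discriminant is bounded below. The bound is uniform for $0<\epsilon\leq1$, since $h_\epsilon^2\geq h^2>0$.

Suppose that a pair with invariants $(r,L,n)$ is strictly slope semistable for $h_\epsilon$. Write it as an extension of torsion free semistable pairs $E'$ and $E''$ of the same slope and of ranks $r'$ and $r''$. Put $\xi=rc_1(E')-r'c_1(L)$. Then
\[\xi\cdot h_\epsilon=0\,,\qquad\frac{\Delta(E)}r=\frac{\Delta(E')}{r'}+\frac{\Delta(E'')}{r''}-\frac{\xi^2}{rr'r''}\,.\]
So $\xi^2$ is bounded below. By the Hodge index theorem, only finitely many numerical classes $\xi$ occur for $0<\epsilon\leq1$. By \eqref{EqCoprime} we have $\xi\cdot h\neq0$, so each $\xi$ determines $\epsilon$. Choose $\epsilon_0>0$ smaller than all these values.

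For a given pair, consider the maximum of $\mu_{h_\epsilon}(E')-\mu_{h_\epsilon}(E)$ over the invariant subsheaves with $0<\rk E'<r$, if there are any. The slopes of $E'$ for $h$ and for $A$ are bounded above and have bounded denominators. So for $\epsilon\geq0$ this is a maximum of finitely many rational affine functions. It has no zero on $[0,\epsilon_0]$, so its sign is constant there.
\end{proof}

\section{The walls}\label{SecWalls}
Let $S$ be a stable contracted sheaf with $\nu(S)<0$. For a chain $T$ of contracted sheaves, the spaces
\[V_i(T)=\Hom(S,T_i)\,,\qquad V_{k+1}(T)=0\,,\]
come with linear maps $V_i(T)\rightarrow V_{i+1}(T)$.

\begin{definition}
For $0\leq j\leq k$ and $j\leq l\leq k+1$, let $\G(S,j,l)$ be the class of chains $T$ of contracted sheaves such that
\begin{enumerate}
\item the Harder-Narasimhan slopes of each $T_i$ are at most $\nu(S)$,
\item $V_i(T)=0$ for $i<j$, and
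\item $V_j(T)\rightarrow V_l(T)$ is injective.
\end{enumerate}
For $l\leq k$, let $B(S,j,l)$ be the chain that is equal to $S$ in positions $j,\ldots,l$, with identity maps, and is zero elsewhere.
\end{definition}

The functors $V_i$ and $\ker(V_j\rightarrow V_l)$ are left exact, so $\G(S,j,l)$ is closed under subobjects and extensions. We have $\G(S,j,l)\supset\G(S,j,l+1)$, and
\[\G(S,j,k+1)=\begin{cases}\G(S,j+1,j+1)&\text{if }j<k\,,\\ \G(S',0,0)&\text{if }j=k\,,\end{cases}\]
where $S'$ is the stable sheaf with the next smaller slope.

Order the triples $(S,j,l)$ with $l\leq k$ by decreasing $\nu(S)$, and then lexicographically by increasing $(j,l)$. By Lemma~\ref{LemStable} we can number them by $p=0,1,2,\ldots$. We obtain chains $B_0,B_1,\ldots$ and classes
\[\G_0\supset\G_1\supset\G_2\supset\ldots\]
The class $\G_0$ consists of all chains of sheaves in $\F$. If $\G_p=\G(S,j,l)$, then $\G_{p+1}=\G(S,j,l+1)$.

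\begin{lemma}\label{LemStep}
We have $B_p\in\G_p$ and $\Hom(B_p,\G_{p+1})=0$. For $T\in\G_p$, the evaluation map $B_p\otimes\Hom(B_p,T)\rightarrow T$ is injective, and its cokernel lies in $\G_{p+1}$.
\end{lemma}
\begin{proof}
For any chain $T$ of contracted sheaves, we have
\[W\coloneqq\Hom(B_p,T)=\ker\big(V_j(T)\rightarrow V_{l+1}(T)\big)\,.\]
The first two claims follow from this and the definitions.

Let $T\in\G_p$. Then $W$ injects into $V_i(T)$ for $j\leq i\leq l$. By Lemma~\ref{LemStable}, $S\otimes V_i(T)$ is the part of slope $\nu(S)$ in the Harder-Narasimhan filtration of $T_i$. So the evaluation map is injective, and its cokernel $T'$ still satisfies (1) and (2). Since $\Ext^1(S,S)=0$, we have $V_j(T')=V_j(T)/W$. This injects into $V_{l+1}(T')=V_{l+1}(T)$.
\end{proof}

Define the following substacks of $\fA(v)$:
\begin{align*}
\M_p(v)&=\{\E\mid\tors\E\in\G_p\,,\ \Hom(\E,\G_p)=0\}\,,\\
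\fU_p(v)&=\{\E\mid\tors\E\in\G_p\,,\ \Hom(\E,\G_{p+1})=0\}\,.
\end{align*}
Thus $\M_p(v)\subset\fU_p(v)\supset\M_{p+1}(v)$.

\begin{lemma}\label{LemEnds}
These substacks are open. We have $\M_0(v)=\M_\X(v)$, and $\M_p(v)=\M_Y(v)$ for $p\gg0$.
\end{lemma}
\begin{proof}
The sheaves $E_i/E_i^+$ form a quotient chain of $\E$, which lies in $\G_0$ by \eqref{EqPlus}. So $\Hom(\E,\G_0)=0$ if and only if $E$ is $\pi$-generated. This proves $\M_0(v)=\M_\X(v)$.

By Proposition~\ref{PropBounded}, there is an ample $A$ such that $E\otimes A$ is globally generated for all $\E\in\fA(v)$. If a stable contracted sheaf $S$ is a quotient of $E$, then $H^1(S\otimes A)=0$, and so $\chi(S)\geq-A\cdot c_1(S)$. Hence the slopes of contracted quotients of $E$ are bounded below. The same holds for the Harder-Narasimhan slopes of $\tors E$, as these sheaves form a bounded family.

It follows that there is a $p_0$ with the following property. For $p\geq p_0$ and $\E\in\fA(v)$, we have $\Hom(\E,\G_p)=0$, and $\tors\E\in\G_p$ only if $\tors\E=0$. So $\M_p(v)=\M_Y(v)$ for $p\geq p_0$.

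Finally, Lemma~\ref{LemStep} shows that on $\fA(v)$ we have
\begin{align*}
\tors\E\in\G_p\quad&\Longleftrightarrow\quad\Hom(B_s,\E)=0\text{ for }0\leq s<p\,,\\
\Hom(\E,\G_p)=0\quad&\Longleftrightarrow\quad\Hom(\E,B_s)=0\text{ for }p\leq s<p_0\,.
\end{align*}
These are open conditions.
\end{proof}

The next proposition is the reason for our choice of order.

\begin{proposition}\label{PropQS}
The derived stack $\fU_p(v)$ is quasi-smooth.
\end{proposition}
\begin{proof}
Let $\G_p=\G(S,j,l)$ and $\E\in\fU_p(v)$, and let $\psi$ be an element of \eqref{EqH2}. It induces a nilpotent endomorphism of the slope stable Higgs pair $E/\tors E$, which has to vanish. So $\psi$ takes values in $\tors E$.

Put $I_0=0$, and $I_i=\psi_{i-1}(E_i)$ for $i\geq1$. Since $\psi$ commutes with $\phi$, these sheaves form a quotient chain $I$ of $\E$. We have
\[I_i\subset\tors E_{i-1}\,.\]
Hence the slopes of $I_i$ are at most $\nu(S)$, and $V_i(I)=0$ for all $i\leq j$. It follows that $I\in\G_{p+1}$. As $\Hom(\E,\G_{p+1})=0$, we find $I=0$, and so $\psi=0$.
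\end{proof}

Fix $p$ and write $B=B_p$. Let $v-mB$ be the datum obtained from $v$ by subtracting the Chern characters of the terms of $B^{\oplus m}$, and by replacing $L$ by $L\otimes(\det B)^{-m}$. Ranks and degrees do not change, so \eqref{EqCoprime} still holds.

\begin{lemma}\label{LemFilt}
Let $\E$ be a chain in $\fC(v)$, and let $m\geq0$.
\begin{enumerate}
\item The chain $\E$ lies in $\fU_p(v)$ and has $\dim\Hom(B,\E)=m$ if and only if there is an exact sequence
\[0\rightarrow B^{\oplus m}\rightarrow\E\rightarrow\E'\rightarrow0\,,\qquad\E'\in\M_{p+1}(v-mB)\,.\]
\item The chain $\E$ lies in $\fU_p(v)$ and has $\dim\Hom(\E,B)=m$ if and only if there is an exact sequence
\[0\rightarrow\E''\rightarrow\E\rightarrow B^{\oplus m}\rightarrow0\,,\qquad\E''\in\M_p(v-mB)\,.\]
\end{enumerate}
In both cases the sequence is given by the evaluation map.
\end{lemma}
\begin{proof}
All chains involved agree over $U$, so slope stability is not affected. Suppose that one of the sequences exists. Then $\E\in\fU_p(v)$, because $\G_p$ is closed under subobjects and extensions and $\Hom(B,\G_{p+1})=0$. The dimension is $m$ because $\Hom(B,B)=\CC$, and $\Hom(B,\E')=0$ or $\Hom(\E'',B)=0$ respectively.

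Conversely, let $\E\in\fU_p(v)$. The sequence in (1) is obtained by applying Lemma~\ref{LemStep} to $\tors\E$.

For (2), note first that a quotient of $\E$ has no non-zero map to $\G_{p+1}$. By Lemma~\ref{LemStep}, every quotient of $\E$ that lies in $\G_p$ is therefore a direct sum of copies of $B$. This applies to the image of
\[\E\rightarrow B\otimes\Hom(\E,B)^*\,.\]
So the image is $B\otimes W$ for a subspace $W\subset\Hom(\E,B)^*$. No non-zero element of $\Hom(\E,B)$ annihilates $W$, and hence the map is surjective.

Let $\E''$ be its kernel. Its torsion lies in $\G_p$. If it had a non-zero quotient $\E''/\mathcal K$ in $\G_p$, then $\E/\mathcal K$ would lie in $\G_p$, and would be a sum of more than $m$ copies of $B$. This is impossible, so $\Hom(\E'',\G_p)=0$.
\end{proof}

\begin{example}
Let $X$ have a single node, with exceptional curve $C$. Let $r=1$, $n=0$ and $L\cdot C=-1$. The only point of $\M_Y(v)$ is the line bundle
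\[0\rightarrow L(-C)\rightarrow L\rightarrow\O_C(-1)\rightarrow0\,,\]
which is not $\pi$-generated. At the wall $B=\O_C(-1)$ it is replaced by the non-split extension
\[0\rightarrow\O_C(-1)\rightarrow E\rightarrow L(-C)\rightarrow0\,.\]
So $\M_\X(v)$ and $\M_Y(v)$ can be disjoint in $\fC(v)$.
\end{example}

\section{Crossing a wall}\label{SecCross}
In this section, cohomology is taken on derived stacks. We call a derived stack \emph{cohomologically finite} if $R\Gamma(\alpha)$ has finite total dimension for every perfect complex $\alpha$. In that case $\chi(\alpha)$ is defined.

Let $\Theta=[\mathbb A^1/\mathbb G_m]$. A \emph{$\Theta$-stratum} in a stack $\fU$ is a union $\fS$ of connected components of $\mathrm{Map}(\Theta,\fU)$ for which evaluation at $1$ is a closed immersion. This condition can be checked on classical truncations. The \emph{centre} of $\fS$ is the corresponding union $\fZ$ of components of $\mathrm{Map}(B\mathbb G_m,\fU)$. We use the virtual non-abelian localization theorem in its form for a single stratum.

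\begin{theorem}[Halpern-Leistner \cite{HL1,HL2}]\label{TheHL}
Let $\fU$ be a quasi-smooth derived global quotient stack of finite type over $\CC$, and let $\fS$ be a $\Theta$-stratum with centre $\fZ$. Write
\[\LL_\fU|_\fZ=\LL^+\oplus\LL^0\oplus\LL^-\]
for the decomposition by the sign of the weight, with $\LL^+$ conormal to $\fS$. For a perfect complex $\alpha$ on $\fU$, the weight zero part $\alpha'$ of
\[\alpha|_\fZ\otimes\Sym\big(\LL^-\oplus(\LL^+)^\vee\big)\otimes\det(\LL^+)^\vee[-\rk\LL^+]\]
is perfect. The local cohomology $R\Gamma_\fS(\fU,\alpha)$ has a finite filtration with associated graded $R\Gamma(\fZ,\alpha')$.
\end{theorem}

We will not need the formula for $\alpha'$, only the fact that it is perfect. The stacks $\fU_p(v)$ parametrize bounded families, so they are global quotients by the usual Quot scheme construction. By Proposition~\ref{PropQS}, the theorem applies to them and to their open substacks.

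\begin{lemma}\label{LemB}
For $m\geq1$, the chain $B^{\oplus m}$ is an open point in the derived stack of chains. The corresponding open substack $\fB_m$ has classical truncation $B\GL_m$, and the homotopy sheaves of its structure sheaf are the representations $\Lambda^i\mathfrak{gl}_m$.
\end{lemma}
\begin{proof}
Let $B=B(S,j,l)$. Its derived endomorphisms as a chain are given by the tensor product of $R\Hom(S,S)$ with the complex
\[\CC^{l-j+1}\rightarrow\CC^{l-j}\,,\qquad(x_i)\mapsto(x_i-x_{i+1})\,,\]
in degrees $0$ and $1$. This complex is quasi-isomorphic to $\CC$. By Lemma~\ref{LemStable}, the tangent complex at $B^{\oplus m}$ is therefore $\mathfrak{gl}_m[1]\oplus\mathfrak{gl}_m[-1]$.

The vanishing in degree $0$ shows that the point is open and reduced. So $\fB_m$ is quasi-smooth, with smooth truncation $B\GL_m$. Its structure sheaf is locally a Koszul complex with zero differential, on the dual of the obstruction space. Finally, $\mathfrak{gl}_m^*\cong\mathfrak{gl}_m$.
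\end{proof}

\begin{proposition}\label{PropCross}
Assume that $\M_p(v-mB_p)$ and $\M_{p+1}(v-mB_p)$ are cohomologically finite for all $m\geq1$. If one of the stacks $\M_p(v)$, $\fU_p(v)$ and $\M_{p+1}(v)$ is cohomologically finite, then all three are. In this case
\[\chi(\M_p(v),\alpha)=\chi(\fU_p(v),\alpha)=\chi(\M_{p+1}(v),\alpha)\]
for every perfect complex $\alpha$ on $\fU_p(v)$.
\end{proposition}
\begin{proof}
Let $\fU^m\subset\fU_p(v)$ be the open substack where $\dim\Hom(B,\E)\leq m$. Then $\fU^0=\M_{p+1}(v)$, and $\fU^m=\fU_p(v)$ for $m\gg0$. Fix $m\geq1$.

\emph{The stratum.} A map $\Theta\rightarrow\fU^m$ is a weighted filtration of a chain, whose associated graded lies in $\fU^m$ and has determinant of weight $0$. Let $\fS$ be the open and closed locus of filtrations $\mathcal B\subset\E$, in which $\mathcal B$ has weight $1$ and the Chern characters of $B^{\oplus m}$, and $\E/\mathcal B$ has weight $0$. The condition on the determinant holds because $\mathcal B$ has rank $0$.

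At a point of $\fS$, the chain $\mathcal B\oplus\E/\mathcal B$ lies in $\fU^m$. So $\mathcal B\in\G_p$ and $\Hom(\mathcal B,\G_{p+1})=0$. By Lemma~\ref{LemStep} we have $\mathcal B\cong B^{\oplus m}$, and then $\Hom(B,\E/\mathcal B)=0$. Thus $\fS$ is the stack of the sequences in Lemma~\ref{LemFilt}(1).

We check that $\fS\rightarrow\fU^m$ is a closed immersion. For a family $\E$ over a scheme $T$, the functor $T'\mapsto\Hom(B_{T'},\E_{T'})$ is represented by $\mathrm{Spec}\Sym\mathcal Q$ for a coherent sheaf $\mathcal Q$ on $T$. For sheaves this is \cite[7.7.8]{EGA}, and for chains it follows by taking a kernel. On $\fU^m$, the sheaf $\mathcal Q$ is locally generated by $m$ elements. So there is a closed substack, defined by a Fitting ideal, that represents the condition that $\mathcal Q$ is locally free of rank $m$.

Over this substack, the evaluation map $B\otimes\mathcal Q^\vee\rightarrow\E$ is injective on fibres by Lemma~\ref{LemFilt}. So it has flat cokernel, and defines a family in $\fS$. Conversely, consider a family in $\fS$. By Lemma~\ref{LemB} we have $\mathcal B=B\otimes V$ for a vector bundle $V$ of rank $m$. There are no non-zero maps from $B$ to $\E/\mathcal B$ after any base change, so $\mathcal Q=V^\vee$. The two constructions are inverse to each other. Hence $\fS$ is a $\Theta$-stratum, with complement $\fU^{m-1}$.

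\emph{The centre.} The derived stack $\fZ$ parametrizes pairs $(\mathcal B,\E')$ together with an isomorphism $\det\mathcal B\otimes\det\E'\cong L$. It maps to $\fB_m$. Since $B$ has rank $0$, the determinant of $B\otimes V$ does not depend on $V$, and we have
\[\fZ\times_{\fB_m}B\GL_m\cong\M_{p+1}(v-mB)\times B\GL_m\,.\]
Pull back the Postnikov filtration of $\O_{\fB_m}$ to $\fZ$. By Lemma~\ref{LemB}, for any perfect complex $\alpha'$ on $\fZ$ we obtain a finite filtration of $R\Gamma(\fZ,\alpha')$ with graded pieces
\[R\Gamma\Big(\M_{p+1}(v-mB),\,\big(\alpha'\otimes\Lambda^i\mathfrak{gl}_m\big)^{\GL_m}\Big)[i]\,.\]
The invariant part of a perfect complex is perfect, so these are finite dimensional by assumption. The representation $\mathfrak{gl}_m$ has a trivial summand, and therefore
\[\sum_i(-1)^i\,[\Lambda^i\mathfrak{gl}_m]=0\]
in the representation ring of $\GL_m$. It follows that $\chi(\fZ,\alpha')=0$.

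\emph{Conclusion.} By Theorem~\ref{TheHL}, the first term of the triangle
\[R\Gamma_\fS(\fU^m,\alpha)\rightarrow R\Gamma(\fU^m,\alpha)\rightarrow R\Gamma(\fU^{m-1},\alpha)\]
is finite dimensional and has Euler characteristic $0$, for every perfect $\alpha$ on $\fU^m$. By the Thomason-Neeman localization theorem, which holds for these stacks \cite{HR}, every perfect complex on $\fU^{m-1}$ is a summand of the restriction of one on $\fU^m$. So $\fU^m$ is cohomologically finite if and only if $\fU^{m-1}$ is, and the Euler characteristics agree. Induction on $m$ compares $\fU_p(v)$ with $\M_{p+1}(v)$.

To compare $\fU_p(v)$ with $\M_p(v)$, filter by $\dim\Hom(\E,B)$ instead. Use the sequences of Lemma~\ref{LemFilt}(2), with weight $0$ on $\E''$ and weight $-1$ on $B^{\oplus m}$. The evaluation map is now surjective on fibres, and so has flat kernel. The argument is otherwise unchanged, with $\M_p(v-mB)$ in place of $\M_{p+1}(v-mB)$.
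\end{proof}

\section{Proof of Theorems A and B}\label{SecProof}
We use two standard facts. For a quasi-smooth derived scheme, the alternating sum of the homotopy sheaves of the structure sheaf is the virtual structure sheaf of the induced obstruction theory \cite{CFK}. On a projective scheme, the virtual structure sheaf depends only on the $K$-theory class of the obstruction theory \cite{T2}.

The class of \eqref{EqT0} is the fixed part of \eqref{EqTan}. This is also true on $\M_\X(v)$, because $\Phi$ is fully faithful in families and $\chi(\O_\X)=\chi(\O_Y)$. Pull-back along a $\mu_r$-gerbe does not change cohomology. So the derived structures on $\M_\X(v)$ and $\M_Y(v)$ give the virtual structure sheaves in \eqref{EqVW}, and the two sides of Theorem~\ref{TheoremB} are the Euler characteristics of $\alpha$ on these derived stacks.

\begin{proof}[Proof of Theorem~\ref{TheoremB}]
We may assume that $\fA(v)$ is not empty. Let $\ell(v)$ be the largest number of components, counted with multiplicity, of the cycle $c_1(\tors E)$ for $\E\in\fA(v)$. It is finite by Proposition~\ref{PropBounded}. If $\E'\in\fA(v-mB_p)$ with $m\geq1$, then $\E'\oplus B_p^{\oplus m}\in\fA(v)$. So either $\fA(v-mB_p)$ is empty, or
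\[\ell(v-mB_p)<\ell(v)\,.\]

We prove by induction on $\ell(v)$ that all stacks $\M_p(v)$ are cohomologically finite. By the induction hypothesis, the assumption of Proposition~\ref{PropCross} holds for every $p$. For $p\gg0$ we have $\M_p(v)=\M_Y(v)$. This stack is quasi-smooth, and it is proper by Lemma~\ref{LemPol}, so it is cohomologically finite. Proposition~\ref{PropCross} now gives the claim by descending induction on $p$.

The same proposition shows that $\chi(\M_p(v),\alpha)$ is independent of $p$. The theorem follows from Lemma~\ref{LemEnds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremA}]
It suffices to compare the contributions of a single datum $v$. For $w\in\ZZ$, consider the perfect complex
\[\TT_w=\Cone\Big(\bigoplus_iR\Hom(E_i,E_{i+w})\xrightarrow{[\ ,\phi]}\bigoplus_iR\Hom(E_i,E_{i+w+1}\otimes\omega_Y)\Big)\]
on $\fC(v)$. Here the trace is removed from the first term if $w=0$, and from the second term if $w=-1$. Only finitely many $\TT_w$ are non-zero, and their ranks depend only on $v$. On both fixed loci, they represent the $K$-theory classes of the weight spaces of \eqref{EqTan}.

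Serre duality gives $\TT_{-1-w}\cong\TT_w^\vee[-1]$. So the square root $K_\vir^{1/2}$ of \cite{T} is the restriction of
\[\bigotimes_{w\geq0}\det\TT_w^\vee\,,\]
multiplied by a power of $t^{1/2}$ that depends only on $v$.

For a perfect complex $V$ and an integer $d>0$, we have the expansions at $t=0$
\begin{align*}
\frac1{\Lambda^\bullet(V^\vee t^d)}&=\sum_{i\geq0}\Sym^i(V^\vee)\,t^{di}\,,\\
\frac1{\Lambda^\bullet(V^\vee t^{-d})}&=(-t^d)^{\rk V}\det V\otimes\sum_{i\geq0}\Sym^i(V)\,t^{di}\,.
\end{align*}
Apply these to the $\TT_w$ with $w\neq0$. We find one Laurent series in $t^{1/2}$, whose coefficients are classes of perfect complexes on $\fC(v)$, which restricts to the expansion of $K_\vir^{1/2}/\Lambda^\bullet(N^\vir)^\vee$ on both $\M_\X(v)$ and $\M_Y(v)$. By Theorem~\ref{TheoremB}, the two contributions to \eqref{EqVW} have the same expansion at $t=0$. They are rational functions, so they are equal.
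\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorChern}]
Take $k=0$ in Theorem~\ref{TheoremB}, and let $\alpha$ run through the tensor products of exterior powers of $\TT_0$. By the virtual Riemann-Roch theorem \cite{CFK,FG}, the two moduli spaces have the same virtual integrals of $\ch(\alpha)\,\mathrm{td}(\TT_0)$. Modulo terms of degree above the virtual dimension, these classes span all polynomials in the Chern classes of $\TT_0$.
\end{proof}

\section{The generating series}\label{SecSeries}
\begin{proof}[Proof of Corollary~\ref{CorTheta}]
For $D\in Q$, the line bundle $L(D)$ satisfies \eqref{EqCoprime}, and
\[n-\tfrac12(L+D)^2=\Big(n-\tfrac{r-1}{2r}(L+D)^2\Big)-\tfrac1{2r}(L+D)^2\,.\]
By Theorem~\ref{TheoremA}, the coefficient of $x^D$ on the left-hand side is therefore
\[q^{-\frac1{2r}(L+D)^2}\,\Z_{Y,r,L(D)}(q)\,.\]
Tensor product with a line bundle on $Y$ preserves slope stability, the obstruction theory and the discriminant. So $\Z_{Y,r,L(D)}$ depends only on the class of $D$ in $Q/rQ$. Collecting terms gives the result.
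\end{proof}

For Theorem~\ref{TheoremC} we need the following result on smooth surfaces.

\begin{theorem}[{\cite[Theorem A]{La}}]\label{TheLa}
For each $r$ there are series
\[\mathsf A,\ \mathsf B,\ \mathsf C_{ij}\in\QQ(t^{1/2})(\!(q^{1/2r})\!)\,,\qquad1\leq i\leq j\leq r-1\,,\]
with the following property. Let $Y$ be a smooth polarized surface with $H^1(\O_Y)=0$ and $p_g(Y)>0$. Suppose that there are no strictly semistable Higgs pairs of rank $r$ and determinant $L$, for any $c_2$. Then the vertical part of $\Z_{Y,r,L}(q)$, formed with this polarization and divided by $\#H^2(Y,\ZZ)[r]$, equals
\[\mathsf A^{\chi(\O_Y)}\,\mathsf B^{K_Y^2}\sum_\beta\SW(\beta^1)\cdots\SW(\beta^{r-1})\prod_{i\leq j}\mathsf C_{ij}^{\beta^i\beta^j}\,,\]
with $\beta$ as in Theorem~\ref{TheoremC}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{TheoremC}]
We have $H^i(\O_Y)=H^i(\O_X)$ and $K_Y^2=K_X^2$. Fix $n$ and an ample line bundle $A$ on $Y$. Consider the polarization
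\[H'=mh+rA\,,\qquad m\equiv1\bmod r\,,\qquad m\gg0\,.\]
By Lemma~\ref{LemPol}, $\N_Y(r,L,n)$ is the moduli space of Higgs pairs for $H'$. Since $L\cdot H'\equiv L\cdot h$ modulo $r$, there are no strictly semistable pairs for $H'$, whatever the value of $c_2$. So Theorem~\ref{TheLa} computes the vertical contribution to $\VW_Y(r,L,n)$, by a formula that does not involve $H'$. By Theorem~\ref{TheoremA}, this contribution equals $\VW^{1^r}_\X(r,L,n)$.
\end{proof}

\begin{remark}
In the same way, any formula for the invariants of smooth surfaces applies to ADE orbifolds in the coprime case. This includes the results of Arbesfeld, Kool and Laarakker \cite{AKL} on the vertical series.
\end{remark}

\end{document}
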